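\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ra}{\rightarrow}
\newcommand{\cu}{\subseteq}
\newcommand{\g}{\gamma}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\CAT}{{\rm CAT(0)}}

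\title[Cube complexes without corners and their cross ratio]{$\CAT$ cube complexes without corners are determined by their boundary cross ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that cross-ratio preserving bijections between Roller boundaries of $\CAT$ cube complexes extend to cubical isomorphisms whenever no vertex link is a simplex. In finite dimension, this hypothesis is the geodesic extension property for the $\ell^1$ metric, and one exceptional vertex can make the conclusion fail. For cocompact cube complexes, we prove extension theorems that allow such vertices. It follows that non-elementary cocompact actions on irreducible, locally finite, essential, hyperplane-essential cube complexes are determined by their length function.
\end{abstract}

\maketitle

\section{Introduction.}

Rank-one symmetric spaces and trees can be recovered from a cross ratio on their boundary \cite{Bourdon,BS}. For general ${\rm CAT}(-1)$ spaces, the corresponding question is closely tied to marked length-spectrum rigidity \cite{Biswas1}.

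For a $\CAT$ cube complex $X$ with its $\ell^1$ metric, Beyrer, Fioravanti and Incerti-Medici \cite{BFI} defined a cross ratio on the Roller boundary $\partial X$. It is given by
\[\Cr(x,y,z,t)=\#\W(x,z|y,t)-\#\W(x,t|y,z),\]
where $\W(x,z|y,t)$ is the set of hyperplanes separating $\{x,z\}$ from $\{y,t\}$. They proved that bijections $\partial X\ra\partial Y$ preserving it, known as \emph{M\"obius} bijections, extend to cubical isomorphisms if $X$ and $Y$ have no \emph{extremal} vertices, that is, if no vertex link is a cone. As they point out, this hypothesis lies between the geodesic extension properties of the $\CAT$ metric and of the $\ell^1$ metric. The cross ratio only involves the latter metric, so one would like the weaker property to suffice.

We show that it does. Call a vertex a \emph{corner} if its edges pairwise span squares. When $X$ has no infinite cubes, absence of corners means precisely that every combinatorial geodesic segment extends to a line.

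\begin{thm*}
Let $X$ and $Y$ be $\CAT$ cube complexes without corners. Then every M\"obius bijection $f\colon\partial X\ra\partial Y$ extends to a cubical isomorphism $F\colon X\ra Y$. The extension is unique unless $X\simeq\R\times K$ with $\partial K=\emptyset$.
\end{thm*}

As in \cite{BFI}, there are no assumptions on dimension, local finiteness or automorphisms. Corners of positive degree are extremal, but the converse is far from true: if $X$ has no corners, neither does $X\times[0,1]$, all of whose vertices are extremal. The hypothesis cannot be relaxed by allowing further links. For each $n\geq 1$, there is a counterexample in which the only corner is a single vertex of degree $n$ (Remark~\ref{sharp}).

The Main Theorem also implies that a finite $\CAT$ cube complex is determined by the distances between its corners (Corollary~\ref{finite}). This strengthens a theorem of Chalopin and Chepoi \cite{CC}, who use the distances between all vertices of the combinatorial boundary.

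\medskip
Cubulations of groups often do have corners, for instance most of those obtained from filling curves on a surface. Here cocompactness can take the place of geodesic extension.

\begin{thm}\label{cocompact thm}
Let $X$ and $Y$ be locally finite, cocompact $\CAT$ cube complexes and let $f\colon\partial X\ra\partial Y$ be a M\"obius bijection.
\begin{enumerate}
\item There is a bijection $\w\mapsto\w'$ between the unbounded hyperplanes of $X$ and those of $Y$, such that $f$ carries the partition of $\partial X$ induced by $\w$ to the partition of $\partial Y$ induced by $\w'$.
\item Suppose that $X$ and $Y$ have no bounded halfspaces or quarterspaces, and that their bounded hyperplanes are single points. Then $f$ extends to a cubical isomorphism, which is unique unless $X\simeq\R$.
\end{enumerate}
\end{thm}

Part~(2) applies to all essential, hyperplane-essential complexes. Its first hypothesis is unavoidable, as a bounded halfspace or quarterspace can be deleted without affecting the boundary or the cross ratio. The second follows from the first for one-ended complexes. In general it cannot be dropped, as is shown by the tree of $3$--cubes in the introduction of \cite{BFI}.

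Applications to group actions require maps defined on much smaller sets, namely sets of \emph{regular} points (see Section~\ref{regular sect}).

\begin{thm}\label{regular thm}
Let $X$ and $Y$ be essential, hyperplane-essential $\CAT$ cube complexes. Let $A\cu\partial X$ and $B\cu\partial Y$ be sets of at least three regular points, invariant under groups acting cocompactly on $X$ and $Y$ respectively. Then every M\"obius bijection $f\colon A\ra B$ extends to a unique cubical isomorphism.
\end{thm}

The \emph{length function} of an action $G\curvearrowright X$ is $\ell_X(g)=\inf_p d(p,gp)$, where $d$ is the $\ell^1$ metric and $p$ ranges over all points of the complex. The action is \emph{non-elementary} if it has no finite orbit in the visual compactification.

\begin{cor}\label{MLSR}
Let a group $G$ act cocompactly and non-elementarily on irreducible, locally finite, essential, hyperplane-essential $\CAT$ cube complexes $X$ and $Y$. If $\ell_X=\ell_Y$, then $X$ and $Y$ are $G$--equivariantly isomorphic.
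\end{cor}

Beyrer and Fioravanti proved results of this kind for complexes with no free faces \cite{BF1} and for proper actions of hyperbolic groups \cite{BF2}. Corollary~\ref{MLSR} needs neither restriction. Examples in \cite{BF2} show that essentiality and hyperplane-essentiality cannot be omitted. Our contribution to the corollary is Theorem~\ref{regular thm}; the passage from length functions to M\"obius maps is taken from \cite{BF1}. We do not treat length functions of reducible complexes, nor of non-cocompact actions (the latter are allowed in \cite{BF1}).

\medskip
Let us outline the proofs. In \cite{BFI}, vertices are recovered as medians of endpoints of straight rays, and extremal vertices obstruct the construction of such rays. We follow instead the general plan of \cite{BF2} and recover each halfspace from its trace on the boundary. For the Main Theorem, there are two kinds of hyperplanes to consider. A hyperplane with nonempty boundary is the only one separating some two points of $\partial X$, and we detect this with suprema of cross ratios. A hyperplane with empty boundary has a corner of its own, which produces a bottleneck in an interval between two points of $\partial X$, much as for the ``opposite points'' of \cite{BFI,BF1}. We show that $f$ preserves all Gromov products based at such a bottleneck. This step is modelled on the use of derivatives and antipodal functions in \cite{Biswas1,Biswas2}.

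For Theorem~\ref{regular thm}, we cancel the hyperplanes that $X$ and $Y$ have in common. We then use hyperplane stabilisers to construct two limit points of $A$ such that no two of the remaining hyperplanes separating them are transverse. For such a pair, the cross ratio behaves as it does in a tree.

\section{Preliminaries.}

\subsection{$\CAT$ cube complexes.}

Our notation is that of \cite{BFI}; for background, see \cite{Roller,Sageev}. We identify a $\CAT$ cube complex $X$ with its vertex set and give it the combinatorial metric $d$. Geodesics are edge paths and \emph{lines} are bi-infinite geodesics. The complement of a halfspace $\h$ is $\h^*$. A \emph{quarterspace} is the intersection of two transverse halfspaces.

A point of the \emph{Roller compactification} $\overline X$ is a choice of one side of each hyperplane, such that any two chosen sides intersect. The \emph{Roller boundary} is $\partial X=\overline X\setminus X$. We view each halfspace $\h$ as a subset of $\overline X$ and write $\chi_\h$ for its indicator function. Halfspaces generate a compact Hausdorff topology on $\overline X$. Finitely many halfspaces that share a point of $\overline X$ also share a vertex.

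Given $C,D\cu\overline X$, let $\HH(C|D)$ be the set of halfspaces that contain $D$ and miss $C$, and let $\W(C|D)$ be the set of their hyperplanes. We put $d(x,y)=\#\W(x|y)$ for all $x,y\in\overline X$, so $\partial X$ consists of the points at infinite distance from the vertices. The \emph{interval} $I(x,y)$ is the set of $z\in\overline X$ with $\W(z|x,y)=\emptyset$. The \emph{median} $m(x,y,z)$ lies in a halfspace exactly when at least two of $x,y,z$ do.

A hyperplane $\w$ is itself a $\CAT$ cube complex, whose hyperplanes correspond to those of $X$ transverse to $\w$. If $C$ is a hyperplane or a convex subcomplex, forgetting the hyperplanes that do not cross $C$ defines the \emph{gate-projection} $\overline X\ra\overline C$. We will use the following standard facts.

\begin{lem}\label{standard}
Let $v\in X$ be a vertex.
\begin{enumerate}
\item If $x\in\overline X\setminus\{v\}$, the elements of $\W(v|x)$ adjacent to $v$ form a nonempty set of pairwise transverse hyperplanes.
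\item Every set of pairwise transverse hyperplanes adjacent to $v$ equals $\W(v|x)$ for some $x\in\overline X$.
\end{enumerate}
\end{lem}

We say that $X$ is \emph{essential} if every halfspace $\h$ contains vertices arbitrarily far from $\h^*$, and \emph{hyperplane-essential} if all its hyperplanes are essential. A single point counts as essential. An action is \emph{cocompact} if it has finitely many orbits of cubes, and $X$ is cocompact if it admits such an action. In a cocompact action, the stabiliser of a halfspace acts cocompactly on its hyperplane. If moreover $X$ is essential, every orbit of vertices meets every halfspace.

\subsection{Corners and geodesic extension.}

\begin{defn}
A vertex $v\in X$ is a \emph{corner} if the hyperplanes adjacent to $v$ are pairwise transverse. This includes the case when $X=\{v\}$.
\end{defn}

\begin{lem}\label{extension}
Suppose that $X$ has no corners. For all $v\in X$ and $x\in\overline X$, there is a ray based at $v$ that crosses no element of $\W(v|x)$. Its endpoint $t\in\partial X$ satisfies $v\in I(x,t)$.
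\end{lem}
\begin{proof}
By Lemma~\ref{standard}, some hyperplane adjacent to $v$ is not in $\W(v|x)$. Crossing it, we reach a vertex $v_1$ with $\W(v_1|x)=\W(v|x)\sqcup\W(v|v_1)$. Now iterate.
\end{proof}

In particular, geodesic segments extend to lines when there are no corners. Conversely, at a corner of finite degree, a geodesic arriving from the opposite vertex of the maximal cube cannot be extended.

\subsection{Traces of halfspaces.}

Fix $A\cu\partial X$. The \emph{trace} of a halfspace $\h$ is $\h\cap A$. For $S\cu A$, let $\HH_S(X)$ be the set of halfspaces with trace $S$, ordered by inclusion. We call $A$ \emph{ample} if it meets every halfspace and every quarterspace.

If $X$ has no corners, then $\partial X$ is ample. To see this, apply Lemma~\ref{extension} with $v$ in the given halfspace or quarterspace and $x$ in the opposite one.

Let $A$ be ample. Then two halfspaces are transverse if and only if they cut $A$ into four nonempty pieces. If $\h\cap A\cu\kk\cap A$, then $\h$ and $\kk$ are not transverse, while $\h\cap\kk$ and $\h^*\cap\kk^*$ are nonempty; so $\h$ and $\kk$ are nested. This has two consequences. First, for halfspaces with distinct traces,
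\begin{equation}\label{inclusion}
\h\cu\kk\iff\h\cap A\cu\kk\cap A.
\end{equation}
Second, each $\HH_S(X)$ is a chain. Only finitely many halfspaces lie between two given ones, so this chain is isomorphic to an interval of $\Z$ (possibly empty or infinite).

\begin{prop}\label{reconstruction}
Let $f\colon A\ra B$ be a bijection between ample sets $A\cu\partial X$ and $B\cu\partial Y$. Assume that $A=\partial X$ and $B=\partial Y$, or that $X$ and $Y$ are finite dimensional. If the chains $\HH_S(X)$ and $\HH_{f(S)}(Y)$ are isomorphic for all $S\cu A$, then $f$ extends to a cubical isomorphism. The extension is unique if none of these chains is isomorphic to $\Z$.
\end{prop}
\begin{proof}
Choose isomorphisms $\HH_S(X)\ra\HH_{f(S)}(Y)$ so that those for $S$ and $A\setminus S$ correspond under taking complements. By \eqref{inclusion}, they combine into a bijection between the halfspaces of $X$ and $Y$ that respects inclusions and complements. This induces a distance-preserving bijection $\overline X\ra\overline Y$ extending $f$.

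This bijection takes $X$ onto $Y$. In the first case, the reason is that it takes $\partial X$ onto $\partial Y$. In the second, vertices are the points that lie in no infinite descending chain of halfspaces. We thus obtain a cubical isomorphism.

Any extension of $f$ is determined by the isomorphisms it induces between our chains. Intervals of $\Z$ other than $\Z$ have no nontrivial order automorphisms, which proves uniqueness.
\end{proof}

\section{Cross ratios and conformal factors.}

We recall some notions from Section~3 of \cite{BFI}. The \emph{Gromov product} of $x,y\in\overline X$ at $v\in X$ is
\[(x\cdot y)_v=\#\W(v|x,y)=d(v,m(v,x,y)).\]
It is finite if and only if $I(x,y)$ contains a vertex; we then say that $x$ and $y$ are \emph{joinable}. We write $N(x)$ for the set of points of $\partial X$ that are joinable to $x$. No point of $\partial X$ is joinable to itself.

Let $\A(X)$ be the set of $(x,y,z,t)\in\overline X^4$ such that at most one of $(x\cdot y)_v+(z\cdot t)_v$, $(x\cdot z)_v+(y\cdot t)_v$ and $(x\cdot t)_v+(y\cdot z)_v$ is infinite. The \emph{cross ratio} on $\A(X)$ is
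\[\Cr(x,y,z,t)=(x\cdot z)_v+(y\cdot t)_v-(x\cdot t)_v-(y\cdot z)_v,\]
and it does not depend on $v$. If each of $x,y$ is joinable to each of $z,t$, then
\begin{equation}\label{cr formula}
\begin{split}
\Cr(x,y,z,t)&=\#\W(x,z|y,t)-\#\W(x,t|y,z)\\
&=\sum_{\h\in\HH(x|y)}\big(\chi_\h(t)-\chi_\h(z)\big),
\end{split}
\end{equation}
where only finitely many terms are nonzero.

\begin{defn}
Let $A\cu\partial X$ and $B\cu\partial Y$. A bijection $f\colon A\ra B$ is \emph{M\"obius} if it takes $\A(X)\cap A^4$ onto $\A(Y)\cap B^4$ and preserves $\Cr$.\footnote{Thus $f^{-1}$ is also M\"obius, as is used throughout \cite{BFI}. In our generality this must be part of the definition. Let $X=\R\times[0,1]$ and let $Y$ be $[0,\infty)\times[0,1]$ with a ray attached at each corner. The natural bijection $\partial X\ra\partial Y$ preserves the cross ratio, but takes $\A(X)\cap(\partial X)^4$ to a proper subset of $\A(Y)\cap(\partial Y)^4$.}
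\end{defn}

We often write $fx$ for $f(x)$. Boundary points $x$ and $y$ are joinable exactly when $(x,x,y,y)\in\A(X)$, so M\"obius bijections preserve joinability.

If $x,y\in\partial X$ are not joinable, then $m=m(v,x,y)$ lies in $\partial X$. Since $\W(v|m)=\W(v|x)\cap\W(v|y)$, we have
\begin{equation}\label{meet}
N(x)\cup N(y)\cu N(m).
\end{equation}

\begin{defn}
An \emph{edge at infinity dual to} $\h$ is a pair $(x_0,x_1)\in(\partial X)^2$ with $\HH(x_0|x_1)=\{\h\}$. The halfspace $\h$ and its hyperplane $\w$ are \emph{long} if such a pair exists, and \emph{short} otherwise.
\end{defn}

Edges at infinity dual to $\h$ correspond to points of $\partial\w$. So $\w$ is long if and only if $\partial\w\neq\emptyset$; for locally finite $X$, this means that $\w$ is unbounded. The endpoints of an edge at infinity satisfy $N(x_0)=N(x_1)$. Note also that no other halfspace has the same trace on $\partial X$ as a long one.

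\begin{lem}\label{edges}
Let $v_0\in\h^*$ and $v_1\in\h$ be adjacent vertices.
\begin{enumerate}
\item Let $(x_0,x_1)$ be an edge at infinity dual to $\h$ and let $z\in\partial X\setminus N(x_0)$. Then the points $m_i=m(v_i,x_i,z)$ form an edge at infinity dual to $\h$, and $N(x_0)\cup N(z)\cu N(m_0)$.
\item If $\h$ is short, all $x\in\h^*$ and $y\in\h$ are joinable.
\end{enumerate}
\end{lem}
\begin{proof}
In part~(1), the only halfspace containing $m_1$ but not $m_0$ is $\h$, and we conclude by \eqref{meet}. In part~(2), if $x$ and $y$ were not joinable, the points $m(v_i,x,y)$ would form an edge at infinity dual to $\h$.
\end{proof}

The next result provides an analogue of the derivative of a M\"obius map. It needs an argument because many Gromov products are infinite.

\begin{prop}\label{conformal}
Let $f\colon\partial X\ra\partial Y$ be a M\"obius bijection. For all $v\in X$ and $v'\in Y$, there is a function $\phi\colon\partial X\ra\frac12\Z$ such that
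\[(fx\cdot fy)_{v'}=(x\cdot y)_v+\phi(x)+\phi(y)\]
for all joinable $x,y\in\partial X$.
\end{prop}
\begin{proof}
Consider the graph on $\partial X$ whose edges are the joinable pairs. On its edges, define $c(x,y)=(fx\cdot fy)_{v'}-(x\cdot y)_v$. We claim that the alternating sum $\Sigma=\sum_i(-1)^ic(x_i,x_{i+1})$ vanishes along every closed walk $x_1,\dots,x_{2n}$ of even length.

This is clear for $n=1$, and for $n=2$ it holds because $f$ is M\"obius. Hence $\Sigma$ does not change if we replace $x_i$ with another common neighbour of $x_{i-1}$ and $x_{i+1}$. If two distinct points $x,y$ of the walk are not joinable, \eqref{meet} allows us to replace all their occurrences with $m(v,x,y)$. This reduces the number of distinct points, so we can assume that distinct points of the walk are joinable.

If now $x_i\neq x_{i+3}$ for some $i$, the case $n=2$ allows us to delete $x_{i+1}$ and $x_{i+2}$ without changing $|\Sigma|$, and we conclude by induction. Otherwise, shifting indices by $3$ gives $\Sigma=-\Sigma$. This proves the claim.

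Choose a point $o$ in each component of the graph. If there is a closed walk $o=x_0,\dots,x_{2n+1}=o$, set $\phi(o)=\frac12\sum_{i=0}^{2n}(-1)^ic(x_i,x_{i+1})$; if not, set $\phi(o)=0$. Extend $\phi$ along edges by the rule $\phi(y)=c(x,y)-\phi(x)$. By the claim, this is consistent.
\end{proof}

We call $\phi$ a \emph{conformal factor} for $(v,v')$. If $v_0\in\h^*$ and $v_1\in\h$ are adjacent vertices, then
\begin{equation}\label{basepoint}
(x\cdot y)_{v_1}=(x\cdot y)_{v_0}+1-\chi_\h(x)-\chi_\h(y).
\end{equation}
Thus, moving $v$ into $\h$ adds $\chi_\h-\frac12$ to the conformal factor, while moving $v'$ into a halfspace $\h'$ adds $\frac12-\chi_{\h'}\circ f$.

\section{M\"obius bijections in the absence of corners.}

In this section we prove the Main Theorem. Until its proof is complete, $X$ and $Y$ have no corners and $f\colon\partial X\ra\partial Y$ is a M\"obius bijection. Traces are taken on the whole Roller boundary. By Lemma~\ref{extension}, the sets $N(x)$ are all nonempty.

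\subsection{Long hyperplanes.}

We first express certain distances to intervals in terms of cross ratios.

\begin{lem}\label{sup}
Let $x,y,z\in\partial X$ satisfy $y\in N(x)\cu N(z)$. Then
\[\#\W(z|x,y)=\sup_{t\in N(x)}\Cr(z,x,t,y).\]
In particular, $\#\W(fz|fx,fy)=\#\W(z|x,y)$.
\end{lem}
\begin{proof}
For $t\in N(x)$, equation~\eqref{cr formula} gives
\[\Cr(z,x,t,y)=\#\W(z,t|x,y)-\#\W(z,y|x,t)\leq\#\W(z|x,y).\]
Conversely, let $\mathcal F\cu\HH(x,y|z)$ be finite. Pick a vertex $u$ lying in all elements of $\mathcal F$ and set $v=m(u,z,y)$. This is a vertex of $I(z,y)$ and it also lies in all elements of $\mathcal F$. Lemma~\ref{extension} gives $t\in N(x)$ with $v\in I(x,t)$. Each element of $\mathcal F$ contains $v$ but not $x$, so it contains $t$. Moreover $\W(z,y|x,t)$ is empty, as $v\in I(z,y)\cap I(x,t)$. Hence $\Cr(z,x,t,y)\geq\#\mathcal F$.

The last assertion follows by applying the same formula in $Y$.
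\end{proof}

\begin{prop}\label{long}
For every long halfspace $\h$ of $X$, there is a long halfspace $\h'$ of $Y$ such that $f(\h\cap\partial X)=\h'\cap\partial Y$.
\end{prop}
\begin{proof}
Let $(x_0,x_1)$ be an edge at infinity dual to $\h$. For $y\in N(x_0)$, we have
\[d(x_0,x_1)=\#\W(x_0|x_1,y)+\#\W(x_1|x_0,y).\]
By Lemma~\ref{sup}, both summands are preserved by $f$. Thus $(fx_0,fx_1)$ is an edge at infinity, dual to some halfspace $\h'$. The first summand is $\chi_\h(y)$, so
\begin{equation}\label{agree}
\chi_{\h'}(fy)=\chi_\h(y)\quad\text{for all }y\in N(x_0).
\end{equation}

Now consider $z\in\partial X\setminus N(x_0)$ and let $(m_0,m_1)$ be as in Lemma~\ref{edges}(1). Fix $y\in N(x_0)$ and $t\in N(z)$. Since $m_0\in I(v_0,x_0)\cap I(v_0,z)$, we have
\[\W(m_0|x_0,y)\cu\W(v_0|x_0,y),\qquad\W(m_0|z,t)\cu\W(v_0|z,t).\]
Hence the numbers $\#\W(m_j|x_i,y)$ and $\#\W(m_j|z,t)$ are all finite. They are preserved by $f$, by Lemma~\ref{sup}. Only the hyperplane of $\h$ contributes to the following differences:
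\begin{align}
\#\W(m_j|x_0,y)-\#\W(m_j|x_1,y)&=\chi_\h(m_j)-\chi_\h(y),\label{first}\\
\#\W(m_0|z,t)-\#\W(m_1|z,t)&=\chi_\h(z)+\chi_\h(t)-1.\label{second}
\end{align}
Compare \eqref{first} with the same identity in $Y$. Using \eqref{agree}, we obtain $\chi_{\h'}(fm_j)=\chi_\h(m_j)=j$. By the first paragraph, $(fm_0,fm_1)$ is an edge at infinity, so it must be dual to $\h'$. Since $t\in N(m_0)$, applying \eqref{agree} to this edge gives $\chi_{\h'}(ft)=\chi_\h(t)$. Finally, comparing \eqref{second} with the same identity in $Y$ yields $\chi_{\h'}(fz)=\chi_\h(z)$.
\end{proof}

\subsection{Short hyperplanes.}

\begin{lem}\label{bridge}
Every short hyperplane $\w$ is crossed by a line that crosses no hyperplane transverse to $\w$.
\end{lem}
\begin{proof}
Since $\partial\w=\emptyset$, Lemma~\ref{extension} shows that $\w$ has a corner $u$. Let $v_0,v_1$ be the endpoints of the edge of $X$ through $u$. Let $\sigma$ be the set of hyperplanes of $X$ that are transverse to $\w$ and adjacent to $u$ within $\w$. The elements of $\sigma\cup\{\w\}$ are pairwise transverse and adjacent to both $v_i$.

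By Lemmas~\ref{standard}(2) and~\ref{extension}, there are rays $r_i$ based at $v_i$ that cross no element of $\sigma\cup\{\w\}$. The gate-projection of $r_i$ to $\w$ can never leave $u$, so $r_i$ crosses no hyperplane transverse to $\w$. Hence $r_0$ and $r_1$ cross hyperplanes lying on opposite sides of $\w$, and $r_0\cup[v_0,v_1]\cup r_1$ is the required line.
\end{proof}

\begin{lem}\label{bottleneck}
Let $\phi$ be a conformal factor for $(v,v')$ that vanishes at two points $x,y\in\partial X$. Suppose that every $z\in\partial X$ satisfies $(z\cdot x)_v=0$ or $(z\cdot y)_v=0$. Then $\phi$ vanishes identically.
\end{lem}
\begin{proof}
For each $z$, the value $\phi(z)$ equals $(fz\cdot fx)_{v'}$ or $(fz\cdot fy)_{v'}$. So $\phi\geq 0$. On the other hand, Lemma~\ref{extension} in $Y$ gives $t\in\partial X$ with $(fz\cdot ft)_{v'}=0$. Then $\phi(z)+\phi(t)=-(z\cdot t)_v\leq 0$, which forces $\phi(z)=0$.
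\end{proof}

\begin{prop}\label{short}
If $S$ is the trace of a short halfspace $\h$ of $X$, there is an order-preserving injection $\HH_S(X)\ra\HH_{f(S)}(Y)$.
\end{prop}
\begin{proof}
Let $\g\colon\Z\ra X$ be a line provided by Lemma~\ref{bridge}, running from $x\in\h^*$ to $y\in\h$. Let $\h_n$ be the halfspace containing $\g(n+1)$ but not $\g(n)$. Every element of $\HH_S(X)$ contains $y$ but not $x$, so it is one of the $\h_n$.

The boundary points $fx$ and $fy$ are joinable. Starting at a vertex of $I(fx,fy)$ and using Lemma~\ref{standard}(1) in both directions, we construct a line $\g'\colon\Z\ra I(fx,fy)$ that enters a halfspace $\h'_n\in\HH(fx|fy)$ between $\g'(n)$ and $\g'(n+1)$.

Let $\phi_0$ be a conformal factor for $(\g(0),\g'(0))$; note that $\phi_0(x)+\phi_0(y)=0$. By \eqref{basepoint}, shifting the parametrisation of $\g'$ by one step changes $\phi_0(x)$ by $\pm\frac12$. We can therefore assume that $\phi_0(x)=\phi_0(y)=0$. The rule
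\[\phi_{n+1}=\phi_n+\chi_{\h_n}-\chi_{\h'_n}\circ f\]
then defines conformal factors $\phi_n$ for $(\g(n),\g'(n))$, for all $n\in\Z$. They all vanish at $x$ and $y$.

Suppose that $\h_n\in\HH_S(X)$. As $\partial X$ is ample, $\h_n$ is transverse to the same hyperplanes as $\h$, hence to no element of $\W(x|y)$. Thus, each $\h_j$ contains $\h_n$ if $j\leq n$, and is contained in $\h_n$ if $j\geq n$.

Let $v$ be $\g(n)$ or $\g(n+1)$. Every element of $\HH(v|x)$ is some $\h_j^*$ with $j\leq n$, and every element of $\HH(v|y)$ is some $\h_l$ with $l\geq n$. Such halfspaces are disjoint, so no point $z$ has both $(z\cdot x)_v>0$ and $(z\cdot y)_v>0$. Lemma~\ref{bottleneck} gives $\phi_n=\phi_{n+1}=0$. Hence $\chi_{\h_n}=\chi_{\h'_n}\circ f$ on $\partial X$, that is, $\h'_n\in\HH_{f(S)}(Y)$.

The map $\h_n\mapsto\h'_n$ is the required injection, since nested halfspaces are entered by a line in decreasing order.
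\end{proof}

\subsection{The isomorphism.}

\begin{proof}[Proof of the Main Theorem]
Let $S\cu\partial X$. If $\HH_S(X)$ contains a long halfspace, it has no other elements. So Propositions~\ref{long} and~\ref{short} show that $\HH_S(X)$ always embeds in $\HH_{f(S)}(Y)$ as an ordered set. Using $f^{-1}$, we obtain an embedding in the other direction. Two intervals of $\Z$ that embed in each other are isomorphic, so Proposition~\ref{reconstruction} yields $F$.

If $F$ is not unique, some chain $\HH_S(X)=\{\h_n\}$ is isomorphic to $\Z$. No vertex lies in all $\h_n$, or in all $\h_n^*$. Consider a hyperplane bounding none of the $\h_n$. If it failed to be transverse to one of them, one of its sides would have trace properly contained in $S$ or in $\partial X\setminus S$. By \eqref{inclusion}, this side would lie in all $\h_n$ or in all $\h_n^*$, which is absurd. Hence $X\simeq\R\times K$, with the $\h_n$ coming from the first factor. Since they all have the same trace, $\partial K=\emptyset$.
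\end{proof}

In the exceptional case, translations of $\R$ do act trivially on $\partial X$.

\begin{rmk}\label{sharp}
One corner is enough for the Main Theorem to fail. For a corner of degree $1$, attach a loose edge to an infinite tripod; this does not affect the boundary.

For $n\geq 2$, let $X=[0,\infty)^n$. Its only corner is the origin $o$. The boundary points joinable to $p_i=(i,\infty,\dots,\infty)$ are those of the form $z=(\infty,j_2,\dots,j_n)$ with all $j_k$ finite, and $(p_i\cdot z)_o=i+j_2+\dots+j_n$. Hence the transposition of $p_0$ and $p_1$ is a M\"obius bijection of $\partial X$. It does not extend, because automorphisms of $X$ merely permute coordinates.

Corners of infinite degree must also be excluded. Let $X$ be the cube of finitely supported sequences in $\{0,1\}^\N$, in which all geodesic segments extend to lines. Sequences with finitely many zeros are not joinable to any boundary point. A transposition of two of them is M\"obius but not continuous, so it does not extend.
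\end{rmk}

\begin{cor}\label{finite}
Let $K$ and $L$ be finite $\CAT$ cube complexes. Let $S\cu K$ and $T\cu L$ be sets of vertices containing all corners. Then every bijective isometry $f\colon S\ra T$ extends to a cubical isomorphism $K\ra L$.
\end{cor}
\begin{proof}
Both ends of a maximal geodesic are corners, so $K$ and $L$ are points if $\#S=1$. Otherwise, attach a ray $r_s$ at every point $s$ of $S$ and $T$. This produces complexes $X$ and $Y$ without corners, and $f$ defines a M\"obius bijection $\partial X\ra\partial Y$. Let $F$ be an extension.

There are integers $c_s$ with $F(r_s(n))=r_{fs}(n+c_s)$ for large $n$. Comparing distances gives $c_s+c_t=0$ for $s\neq t$. If $\#S\geq 3$, all $c_s$ vanish. If $\#S=2$, then $X\simeq\R$, and we can arrange the same by a translation. As $r_s(n)$ and $r_{fs}(n)$ have degree $2$ for $n\geq 1$, it follows that $F(r_s(n))=r_{fs}(n)$ for all $n\geq 0$. Thus $F(K)=L$ and $F|_S=f$.
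\end{proof}

\section{Cocompact cube complexes.}

We now allow corners and prove the remaining results of the introduction.

\subsection{Unmatched hyperplanes.}\label{unmatched sect}

Let $X$ and $Y$ be finite dimensional and let $f\colon A\ra B$ be a M\"obius bijection between ample sets. Suppose that all chains $\HH_S(X)$ and $\HH_{f(S)}(Y)$ are finite.

For each partition of $A$, pair off as many as possible of the hyperplanes of $X$ inducing it with hyperplanes of $Y$ inducing its image. We call the remaining hyperplanes, and their sides, \emph{unmatched}. Thus $f$ never takes the trace of an unmatched halfspace to the trace of an unmatched halfspace. If there are no unmatched hyperplanes, Proposition~\ref{reconstruction} shows that $f$ extends to a unique cubical isomorphism.

Let $\U(x|y)$ be the set of unmatched halfspaces in $\HH(x|y)$. Paired hyperplanes contribute equally to \eqref{cr formula}. So, if each of $x,y\in A$ is joinable to each of $z,t\in A$, we have
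\begin{equation}\label{cancel}
\sum_{\h\in\U(x|y)}\big(\chi_\h(t)-\chi_\h(z)\big)=\sum_{\kk\in\U(fx|fy)}\big(\chi_\kk(ft)-\chi_\kk(fz)\big).
\end{equation}
We will exploit this through the following observation.

\begin{lem}\label{chains}
Let $(C_i)$ and $(D_j)$ be families of subsets of a set $T$, each totally ordered by inclusion. Suppose that, for all $z,t\in T$,
\[\sum_i\big(\chi_{C_i}(t)-\chi_{C_i}(z)\big)=\sum_j\big(\chi_{D_j}(t)-\chi_{D_j}(z)\big),\]
with finitely many nonzero terms. Then every $C_i$ other than $\emptyset$ and $T$ equals some $D_j$.
\end{lem}
\begin{proof}
The common value can be written as $\beta(t)-\beta(z)$ for a function $\beta\colon T\ra\Z$. If some member of either family contains $t$ but not $z$, then $\beta(t)>\beta(z)$. So all members are superlevel sets of $\beta$. Choose $t\in C_i$ minimising $\beta$ and $z\notin C_i$ maximising $\beta$. As $\beta(t)>\beta(z)$, some $D_j$ contains $t$ but not $z$. Being a superlevel set, it equals $C_i$.
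\end{proof}

\subsection{Roller boundaries.}

In this subsection, $X$ and $Y$ are locally finite and cocompact. The next two lemmas replace Lemma~\ref{extension}.

\begin{lem}\label{visible}
If $X$ is unbounded, then $N(x)\neq\emptyset$ for all $x\in\overline X$.
\end{lem}
\begin{proof}
We argue by induction on $\dim X$. If some hyperplane $\w$ is unbounded, a point of $\partial\w$ is joinable in $\w$ to the gate-projection of $x$. Both ends of the corresponding edge at infinity lie in $N(x)$. If all hyperplanes are bounded, any two distinct points of $\overline X$ are joinable, by Lemma~\ref{edges}(2). Moreover, $\partial X$ has at least two points, since a limit of translates of long geodesics gives a line.
\end{proof}

\begin{lem}\label{parallel}
Let $a,c,x\in\partial X$ with $0<d(a,c)<\infty$. Then there exist $a',c'\in N(x)$ with $\HH(a'|c')=\HH(a|c)$.
\end{lem}
\begin{proof}
Set $\mathcal S=\HH(a|c)$. Let $Q$ be the set of $p\in\overline X$ for which there exists $p^+\in\overline X$ with $\HH(p|p^+)=\mathcal S$. Then $Q$ is the intersection of the following halfspaces: the complements of the elements of $\mathcal S$, and the halfspaces that contain an element of $\mathcal S$ and are not bounded by an element of $\W(a|c)$.

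All these halfspaces contain $a$, and only finitely many miss a given vertex $o$. If $u$ is a vertex lying in those finitely many, then $p=m(o,u,a)$ is a vertex in $Q$. So $P=Q\cap X$ is a nonempty convex subcomplex. It is unbounded, as it contains $I(p,a)\cap X$.

There are finitely many orbits of pairs of vertices at distance $d(a,c)$. An automorphism taking $(p,p^+)$ to $(q,q^+)$, with $p,q\in P$, preserves $\mathcal S$ and hence $P$. Thus $P$ is cocompact. By Lemma~\ref{visible}, some $a'\in\partial P\cu Q$ is joinable to the gate-projection of $x$ to $P$, and therefore to $x$. Take $c'=(a')^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cocompact thm}]
(1) Let $e=(x_0,x_1)$ be an edge at infinity dual to a halfspace $\h$ of $X$. We first show that $(fx_0,fx_1)$ is an edge at infinity.

If not, there are distinct $\kk_1,\kk_2\in\HH(fx_0|fx_1)$. Pick vertices $p\in\kk_1^*\cap\kk_2^*$ and $q\in\kk_1\cap\kk_2$, and set $a=m(p,fx_0,fx_1)$ and $c=m(a,q,fx_1)$. As $fx_0$ and $fx_1$ are not joinable, $a\in\partial Y$. The set $\HH(a|c)=\HH(p,fx_0|q,fx_1)$ is finite and contains $\kk_1$ and $\kk_2$. Lemma~\ref{parallel} gives $a',c'\in N(fx_0)=N(fx_1)$ with $\Cr(fx_0,fx_1,a',c')=d(a,c)\geq 2$. This is impossible, since $|\Cr(x_0,x_1,z,t)|\leq 1$ for all $z,t\in N(x_0)$.

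Let $\h_e$ be the halfspace dual to $(fx_0,fx_1)$. We claim that it only depends on $\h$. Let $e'=(y_0,y_1)$ also be dual to $\h$. If $e$ and $e'$ are joinable, meaning that $y_0\in N(x_0)$, then $\Cr(fx_0,fx_1,fy_0,fy_1)=1$ and so $\h_e=\h_{e'}$. Otherwise, Lemma~\ref{edges}(1) gives an edge at infinity $e''$ dual to $\h$ that is joinable to everything joinable to $e$ or $e'$. By Lemma~\ref{parallel}, each of $e$ and $e'$ is joinable to some edge at infinity dual to $\h$. Hence $\h_e=\h_{e''}=\h_{e'}$. Call this halfspace $\h'$.

Given $z\in\partial X$, use Lemma~\ref{parallel} to choose $e$ joinable to $z$, and then $e'$ joinable to $e$. We obtain
\[\chi_\h(z)=\Cr(x_0,x_1,y_0,z)=\Cr(fx_0,fx_1,fy_0,fz)=\chi_{\h'}(fz).\]
The same argument applies to $f^{-1}$. Since long halfspaces are determined by their traces, $\h\mapsto\h'$ is a bijection.

(2) Both boundaries are ample, as unbounded convex subcomplexes contain rays. If $\#\partial X\leq 2$, there are no quarterspaces, and $X$ and $Y$ are both points or both lines. So assume that $\#\partial X\geq 3$.

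Every halfspace $\h$ bounded by a single point $\w$ contains a line. Indeed, $\h$ is unbounded, so it contains a translate of every finite subcomplex. If there is an unbounded hyperplane, one of its translates meets $\h$ and does not cross $\w$; this translate lies in $\h$ and contains a line. Otherwise, $X$ is a tree without leaves, and $\h$ contains a vertex of degree at least $3$.

We can thus pick joinable boundary points $x,z\in\h^*$ and $y,t\in\h$. All halfspaces with the same trace as $\h$ lie in the finite set $\HH(x,z|y,t)$. The same holds in $Y$, so we are in the setting of Section~\ref{unmatched sect}. By part~(1), all unmatched hyperplanes are points.

Suppose that $\h$ as above is unmatched. The sets $\U(x|y)$ and $\U(fx|fy)$ are chains, and $T=N(x)\cap N(y)$ contains $z$ and $t$ by Lemma~\ref{edges}(2). By \eqref{cancel} and Lemma~\ref{chains}, there is $\kk\in\U(fx|fy)$ such that $\chi_\kk\circ f=\chi_\h$ on $T$. A point of $\partial X\setminus T$ fails to be joinable to one of $x,y$. By Lemma~\ref{edges}(2), both functions take the same value there as at that point. So $\chi_\kk\circ f=\chi_\h$ on all of $\partial X$, a contradiction. By symmetry, $Y$ has no unmatched hyperplanes either.
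\end{proof}

\subsection{Regular points.}\label{regular sect}

Two disjoint hyperplanes are \emph{strongly separated} if no hyperplane is transverse to both; each then projects to a single vertex of the other. A point $x\in\partial X$ is \emph{regular} if it lies in an infinite chain $\kk_0\supsetneq\kk_1\supsetneq\dots$ of halfspaces with pairwise strongly separated hyperplanes \cite{Fernos}. The following is well known; we include the short proof.

\begin{lem}\label{regular}
Let $x$ and $\kk_n$ be as above. If $v\in X$ and $y\in\overline X$ lie outside $\kk_n$, then $\HH(v|x,y)$ is contained in the finite set $\HH(v|\kk_{n+1})$.
\end{lem}
\begin{proof}
Let $\h\in\HH(v|x,y)$ and $j\in\{n,n+1\}$. The sets $\h\cap\kk_j$, $\h\cap\kk_j^*$ and $\h^*\cap\kk_j^*$ contain $x$, $y$ and $v$ respectively. So $\h$ contains $\kk_j$ or is transverse to it, and the latter cannot happen for both values of $j$.
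\end{proof}

Hence every halfspace containing $x$ contains $\kk_n$ for large $n$, and the $\kk_n$ form a neighbourhood basis at $x$. The function $y\mapsto(x\cdot y)_v$ is finite and locally constant on $\overline X\setminus\{x\}$. It is bounded outside any neighbourhood of $x$ and it diverges as $y\ra x$. Finally, given a hyperplane $\w$, the halfspace $\kk_n$ projects to a single vertex of $\w$ for large $n$.

From now on, $X$, $Y$, $A$, $B$ and $f$ are as in Theorem~\ref{regular thm}. Let $G$ be a group acting cocompactly on $X$ and preserving $A$, and let $\overline A$ be the closure of $A$ in $\overline X$. The next two lemmas hold equally for $Y$ and $B$. Part~(1) below is a variant of the sector lemmas in \cite{BF2,Hagen}.

\begin{lem}\label{limit set}
\begin{enumerate}
\item The set $A$ is ample and has no isolated points. All chains $\HH_S(X)$ with $S\cu A$ are finite.
\item Two points $\xi,\eta\in\overline X$ are at finite distance if and only if $\Cr(\xi,\eta,z,t)$ is bounded as $z,t$ range over $A\setminus\{\xi,\eta\}$.
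\end{enumerate}
\end{lem}
\begin{proof}
Fix distinct $a_1,a_2,a_3\in A$. They are pairwise joinable, so their median is a vertex. Every halfspace contains a $G$--translate of this vertex, hence at least two points of $A$. It follows that $A$ has no isolated points. It also follows that each $\HH_S(X)$ is contained in a set $\HH(x,z|y,t)$ with $x,y,z,t\in A$ distinct, which is finite.

Let $\h$ and $\kk$ be transverse and let $\w$ bound $\h$. A point $x\in A\cap\h$ projects to a vertex of $\w$. As $\w$ is essential, some $g\in G$ stabilising $\h$ moves this vertex into $\kk$. Then $gx\in\h\cap\kk$, which completes the proof of part~(1).

In part~(2), one implication follows from \eqref{cr formula}. For the other, let $d(\xi,\eta)=\infty$ and fix $o\in X$. We can assume that $\W(o,\xi|\eta)$ is infinite. Then $\Cr(\xi,\eta,o,v)=\#\W(o,\xi|v)$ takes arbitrarily large values as $v$ ranges over the vertices of $I(o,\eta)$.

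The $a_i$ have pairwise disjoint neighbourhoods. So there is $R_0$ such that every $\zeta\in\overline X$ satisfies $(\zeta\cdot a_i)_o\leq R_0$ for at least two indices $i$. By cocompactness, there is $R$ such that every vertex $v$ admits two points $t\in A$ with $(\xi\cdot t)_v\leq R$. One of them is different from $\eta$, and it satisfies
\[\Cr(\xi,\eta,v,t)=(\eta\cdot t)_v-(\xi\cdot t)_v\geq-R.\]
For fixed $z$, we conclude that
\[\Cr(\xi,\eta,z,t)=\Cr(\xi,\eta,z,o)+\Cr(\xi,\eta,o,v)+\Cr(\xi,\eta,v,t)\]
is unbounded.
\end{proof}

The key step is to eliminate transverse hyperplanes by passing to a limit. We use Neumann's lemma \cite{Neumann}: if a group acts on a set, and $F$ and $F'$ are finite subsets such that all points of $F'$ have infinite orbit, then $gF'\cap F=\emptyset$ for some group element $g$.

\begin{lem}\label{shrink}
Let $\xi,\eta\in\overline A$ be separated by a hyperplane $\w$ that is not a point. Suppose that $d(\xi,\eta)<\infty$, or that $\xi,\eta\in A$. Then there are $\xi_1,\eta_1\in\overline A$ such that $\W(\xi_1|\eta_1)$ is a finite subset of $\W(\xi|\eta)$ that contains $\w$ and no hyperplane transverse to $\w$.
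\end{lem}
\begin{proof}
The stabiliser $H\leq G$ of $\w$ acts cocompactly on $\w$, which is essential and unbounded. Let $\mathcal S\cu\W(\xi|\eta)$ consist of the hyperplanes with finite $H$--orbit; in particular, $\w\in\mathcal S$. No $\uu\in\mathcal S$ is transverse to $\w$. Otherwise, a finite-index subgroup of $H$ would preserve $\uu$, and $\w$ would lie in a bounded neighbourhood of its hyperplane $\uu\cap\w$.

We claim that $\mathcal S$ is finite and that, for each $R$, only finitely many elements of $\W(\xi|\eta)$ are within distance $R$ of $\w$. This is obvious if $d(\xi,\eta)<\infty$. If $\xi,\eta\in A$, take a vertex $v\in I(\xi,\eta)$ and a chain $(\kk_n)$ witnessing that $\eta$ is regular. Applying Lemma~\ref{regular} with $y$ a vertex, we see that, for each large $n$, all but finitely many elements of $\HH(v|\eta)$ are contained in $\kk_n$. When $n$ is large, their hyperplanes are far from $\w$ and project to a single vertex of $\w$. This vertex has infinite $H$--orbit, hence so do these hyperplanes. The same applies to $\HH(v|\xi)$, proving the claim.

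Let $H_0\leq H$ be a finite-index subgroup preserving each element of $\mathcal S$. Consider a finite set $F$ of hyperplanes disjoint from $\mathcal S$, all within distance $R$ of $\w$. Let $F'$ be the finite set of elements of $\W(\xi|\eta)\setminus\mathcal S$ within distance $R$ of $\w$. Neumann's lemma gives $g\in H_0$ with $gF'\cap F=\emptyset$. As $g$ preserves distances to $\w$, the set $\W(g\xi|g\eta)$ contains $\mathcal S$ and is disjoint from $F$. Since $F$ was arbitrary and $\overline A\times\overline A$ is compact, there are $\xi_1,\eta_1\in\overline A$ with $\W(\xi_1|\eta_1)=\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular thm}]
By Lemma~\ref{limit set}(1), we are in the setting of Section~\ref{unmatched sect}. We need to show that no hyperplane is unmatched.

For distinct $z_0,a,b\in A$, we have $z\ra z_0$ if and only if $\Cr(z,a,z_0,b)\ra+\infty$. The same holds in $B$, so $f$ is a homeomorphism. Identify $A$ with the graph of $f$ and let $\Omega$ be its closure in $\overline X\times\overline Y$. We write $\xi=(\xi_X,\xi_Y)$ for points of $\Omega$. By compactness, $\Omega$ projects onto $\overline A$ and $\overline B$. As $f$ is a homeomorphism, a point of $\Omega$ belongs to the graph as soon as $\xi_X\in A$ or $\xi_Y\in B$.

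Given $\xi,\eta\in\Omega$, the set $T=A\setminus\{\xi,\eta\}$ is dense in $\Omega$, since $A$ has no isolated points. For $z,t\in T$, continuity of Gromov products with regular points gives
\[\Cr(\xi_X,\eta_X,z,t)=\Cr(\xi_Y,\eta_Y,fz,ft).\]
By Lemma~\ref{limit set}(2), $d(\xi_X,\eta_X)$ is finite if and only if $d(\xi_Y,\eta_Y)$ is. In this case, we say that $\xi$ and $\eta$ are \emph{close}.

Set $\U_X=\U(\xi_X|\eta_X)$ and $\U_Y=\U(\xi_Y|\eta_Y)$. By density, paired hyperplanes induce the same partition of $\Omega$. Thus \eqref{cancel} holds for $z,t\in T$, with the sums taken over $\U_X$ and $\U_Y$. If $\xi$ and $\eta$ are close, choosing $z$ near $\xi$ and $t$ near $\eta$ shows that $\#\U_X=\#\U_Y$. We conclude in three steps.

\smallskip
{\bf Step~1:} \emph{if neither $\U_X$ nor $\U_Y$ contains two transverse halfspaces, both sets are empty.} Both sets are then chains. Suppose that $\h\in\U_X$. Its trace on $T$ is nonempty and proper, so Lemma~\ref{chains} gives $\kk\in\U_Y$ with $\chi_\kk\circ f=\chi_\h$ on $T$. By density, this holds on all of $A$, contradicting the fact that $\h$ and $\kk$ are unmatched. The argument for $\U_Y$ is symmetric.

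\smallskip
{\bf Step~2:} \emph{if $\xi$ and $\eta$ are close, $\U_X$ and $\U_Y$ are empty.} Otherwise, choose a close pair for which $\#\U_X=\#\U_Y$ is positive and minimal. By Step~1, and possibly exchanging $X$ and $Y$, two unmatched hyperplanes $\w,\uu\in\W(\xi_X|\eta_X)$ are transverse. Lemma~\ref{shrink} provides $\xi_1,\eta_1\in\overline A$ with
\[\w\in\W(\xi_1|\eta_1)\cu\W(\xi_X|\eta_X)\setminus\{\uu\}.\]
Lifting these points to $\Omega$, we obtain a close pair that violates minimality.

\smallskip
{\bf Step~3:} \emph{there are no unmatched hyperplanes.} Every hyperplane of $X$ separates two points of $A$. If it is not a point, Lemma~\ref{shrink} shows that it also separates a close pair, so it is matched by Step~2. The same holds in $Y$. Hence all unmatched hyperplanes are points, and no two of them are transverse. Applying Step~1 to all pairs $\xi,\eta\in A$ completes the proof.
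\end{proof}

\subsection{Length functions.}

An action is \emph{$\ell^1$--minimal} if it preserves no proper convex subcomplex of the barycentric subdivision. We will use the following result.

\begin{thm}[Theorem~D in \cite{BF1}]\label{BF}
Let $X$ and $Y$ be locally finite, finite dimensional, irreducible $\CAT$ cube complexes, with $\ell^1$--minimal, non-elementary $G$--actions that have the same length function. Then there is a $G$--equivariant, cross-ratio preserving bijection $f\colon A\ra B$ between nonempty $G$--invariant sets of regular points $A\cu\partial X$ and $B\cu\partial Y$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{MLSR}]
A proper convex subcomplex of the subdivision lies in a halfspace. In an essential complex, it therefore cannot be invariant under a cocompact group. So both actions are $\ell^1$--minimal and Theorem~\ref{BF} provides $f\colon A\ra B$. A $4$--tuple of regular points lies in $\A$ exactly when no three entries coincide, so $f$ is M\"obius.

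If $A$ were finite, a finite-index subgroup $G_0\leq G$ would fix some $x\in A$. This subgroup acts essentially and without fixed points in the visual boundary. By the Flipping Lemma of \cite{CS}, every halfspace $\h$ then satisfies $\h^*\cu g\h$ for some $g\in G_0$. Taking $\h$ with $x\in\h^*$ gives a contradiction.

Thus $A$ is infinite, and Theorem~\ref{regular thm} extends $f$ to a unique cubical isomorphism $F\colon X\ra Y$. For $g\in G$, the map $g^{-1}Fg$ also extends $f$, so it equals $F$.
\end{proof}

\end{document}
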